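\documentclass[aps,prd,onecolumn,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\begin{document}
\title{Self-gravitating anisotropic fluid: Instability of two-phase stars,\\ and stable stars without a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper settles the linear stability of the Newtonian anisotropic stars of Cadogan and Poisson, and constructs stable replacements for them. In their theory the anisotropy is carried by a director vector, and a star consists of an anisotropic core and an isotropic shell joined at a phase transition. They conjectured that radial instability sets in at the configuration of maximum mass. We show that the stars are never stable. For any equations of state they have a dipole instability, whose growth rate does not tend to zero with the anisotropy. The polytropes are also radially unstable at every central density for which they have a core, so the conjecture is false. The cause is that the director energy is a homogeneous quadratic function of the director. We remove it by giving the fluid a density-dependent spontaneous splay. For every polytropic index $0<n<3$, and for a splay that varies weakly with density, we prove that the modified theory has anisotropic stars of every central density. These stars are regular up to the surface, need no phase transition, and are linearly stable against all radial and nonradial perturbations. We also give a stable star in closed form.
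\end{abstract}
\maketitle

\section{Introduction}

Cadogan and Poisson \cite{CP1,CP2,CP3} have proposed a theory of self-gravitating fluids in which the anisotropy has its own dynamics. Following Ericksen \cite{Ericksen}, they add a director vector $\bm{c}$ to the usual fluid variables and derive all equations from a Lagrangian. Their Newtonian stars \cite{CP2} leave three matters open. First, the director diverges at the stellar surface unless a transition to an isotropic phase is postulated. Second, the equilibrium sequences end at a finite central density. Third, it is not known whether the stars are stable. The authors conjectured that instability arises at or before the end of a sequence, and that a maximum of the mass marks the onset of radial instability.

The stability of anisotropic stars has been studied for prescribed relations between the pressures \cite{DevGleiser,Lau} and for elastic matter \cite{Alho}. Lau, Ajith, Guedes, and Yagi \cite{Lau} found growing nonradial modes in two prescribed models, and asked whether these persist in a theory derived from an action, such as the director theory. We know of no stability analysis of that theory.

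We set up the stability criterion in Sec.~\ref{sec:energy} and apply it in Sec.~\ref{sec:twophase}. We find that an equilibrium of any shape is unstable as soon as the director exerts a force on the fluid. The proof is a scaling argument in the spirit of Derrick's \cite{Derrick}, applied to the amplitude of the director. We then show that every spherical two-phase star has a dipole instability, and that every anisotropic polytrope of Ref.~\cite{CP2} has a radial one. The first conjecture therefore holds, because no part of the anisotropic sequence is stable, and the second fails.

Stable anisotropic stars thus require a change in the Lagrangian. In Sec.~\ref{sec:splay} we add a term linear in $\nabla\cdot\bm{c}$. This spontaneous splay goes back to Frank \cite{Frank}, and it is familiar in polar liquid crystals \cite{PleinerBrand}, where it may depend on the density \cite{Kung}. In Sec.~\ref{sec:stars} we show that it resolves all three matters: the stars have a single phase, exist for every central density, and are stable. Technical steps are carried out in three appendices. The last of these rederives, in the form that we need, the classical stability of isotropic polytropes (the Antonov--Lebovitz theorem and the condition $n<3$; see Ref.~\cite{LinZeng}).

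Our results concern linear perturbations in Newtonian gravity. The general existence theorem requires the variation of the splay to lie below a threshold that we do not compute. An explicit range is obtained for the exact solution of Sec.~\ref{sec:exact}.

\section{Energy and stability}
\label{sec:energy}

In this section we write the theory in variables attached to the fluid elements (Sec.~\ref{sec:potential}) and recall how the second variation of the energy decides stability (Sec.~\ref{sec:criterion}).

\subsection{Potential energy}
\label{sec:potential}

We label a fluid element by its equilibrium position, and let $X^a$ and $C^a$ be the Cartesian components of its position and director. The anisotropic phase fills a region $V_-$, the isotropic phase fills $V_+$, and the two meet at a material interface $\mathcal{S}$. When the gravitational potential $U$ is eliminated with Poisson's equation, the Lagrangian of Sec.~VII of Ref.~\cite{CP2} becomes
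\begin{equation}
L=\frac12\int\dot X^2\,dm+\frac12\int_{V_-}\dot C^2\,dm-E[X,C],
\end{equation}
with
\begin{equation}
E=\int_{V_-}W\,dV+\int_{V_+}\varepsilon\,dV+\int_{\mathcal S}\sigma\bigl(\hat e+\tfrac12\hat\mu c^2\bigr)dS-\frac G2\iint\frac{dm\,d\bar m}{|X-\bar X|},
\label{E}
\end{equation}
\begin{equation}
W=\varepsilon+\tfrac12\kappa\,\Xi,\qquad \Xi:=\nabla_ac_b\nabla^ac^b .
\label{W0}
\end{equation}
The internal energy density $\varepsilon$ and the coupling $\kappa>0$ are functions of the mass density $\rho$, while $\hat e$ and $\hat\mu$ are functions of the surface density $\sigma$. A subscript $\rho$ will denote a derivative with respect to $\rho$ at fixed $\nabla_ac_b$. An equilibrium is a stationary point of $E$; the variations are not constrained on the interface or on a free surface.

A perturbation is a pair $z=(\xi^a,\Delta c^a)$ of smooth changes in $X^a$ and $C^a$. The corresponding Eulerian changes are
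\begin{equation}
\delta\rho=-\nabla_a(\rho\xi^a),\qquad \delta c^a=\Delta c^a-\xi^b\nabla_bc^a .
\label{euler}
\end{equation}
We define
\begin{equation}
\|z\|^2:=\int\xi^2\,dm+\int_{V_-}(\Delta c)^2\,dm,\qquad
H[z]:=\frac{d^2}{d\epsilon^2}E[X+\epsilon\xi,\,C+\epsilon\Delta c]\Big|_{\epsilon=0}.
\end{equation}
The linearized motion has the Lagrangian $\frac12\|\dot z\|^2-\frac12H[z]$. By a solution we mean a finite-energy solution, which obeys
\begin{equation}
\|\dot z\|^2+H[z]=\text{constant},\qquad \frac{d^2}{dt^2}\|z\|^2=2\|\dot z\|^2-2H[z].
\label{laws}
\end{equation}

\subsection{Stability criterion}
\label{sec:criterion}

If $H\geq0$, the first of Eqs.~(\ref{laws}) bounds $\|\dot z\|$ for all time, and we call the equilibrium \emph{stable}. If
\begin{equation}
H[z_0]=-\gamma^2\|z_0\|^2<0
\label{negative}
\end{equation}
for some $z_0$, we call it \emph{unstable}. This is the usual energy principle \cite{Laval}, and its justification is short. Consider a solution with $z(0)=z_0$ and $\dot z(0)=\gamma z_0$, and let $I:=\|z\|^2$. The conserved energy is zero, so $\ddot I=4\|\dot z\|^2$, and the Schwarz inequality gives $\dot I^2\leq I\ddot I$. Hence $\ln I$ is convex with initial slope $2\gamma$, and
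\begin{equation}
\|z(t)\|\geq e^{\gamma t}\|z_0\|
\end{equation}
for as long as the solution exists. In the language of normal modes, Eq.~(\ref{negative}) is the Rayleigh--Ritz bound $\omega^2\leq-\gamma^2$ on the lowest squared frequency.

\section{Two-phase stars}
\label{sec:twophase}

We begin in Sec.~\ref{sec:scaling} with an instability that requires no symmetry. We then turn to spherical stars, and treat dipole perturbations in Sec.~\ref{sec:dipole} and radial ones in Sec.~\ref{sec:radial}. In Sec.~\ref{sec:end} we identify what happens at the end of a sequence. None of our trial perturbations needs to move the interface, so the results for spherical stars hold for any $\hat e(\sigma)$ and $\hat\mu(\sigma)$.

\subsection{Scaling of the director}
\label{sec:scaling}

The energy splits as $E=E_0[X]+Q[X,C]$, where
\begin{equation}
Q=\frac12\int_{V_-}\kappa\,\Xi\,dV+\frac12\int_{\mathcal S}\sigma\hat\mu c^2\,dS
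\end{equation}
is homogeneous of degree two in $C$. The work done against the director forces in a displacement $\xi^a$ is
\begin{equation}
F[\xi]:=\frac{d}{d\epsilon}Q[X+\epsilon\xi,C]\Big|_{\epsilon=0}.
\end{equation}
We shall show that \emph{an equilibrium is unstable unless $F$ vanishes identically}.

Stationarity under $C\to(1+\epsilon)C$ implies that $Q=0$ in equilibrium. Consider the perturbation $z=(\xi^a,qc^a)$, with $q$ a constant. Along it the energy is $E_0[X+\epsilon\xi]+(1+\epsilon q)^2Q[X+\epsilon\xi,C]$, and two differentiations give
\begin{equation}
H[(\xi,qc)]=H[(\xi,0)]+4qF[\xi].
\label{linear}
\end{equation}
The term in $q^2$ is absent because it is multiplied by $Q$. When $F[\xi]\neq0$ the right-hand side is negative for a suitable $q$, and the claim follows.

Only the homogeneity of $Q$ was used. The conclusion therefore extends to the bulk energy with three coupling constants mentioned in Ref.~\cite{CP2}, and to any interface energy quadratic in $c^a$.

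The identity $Q=0$ also answers a question raised in Sec.~V of Ref.~\cite{CP1}, of whether a nonzero surface density might allow a star to be anisotropic throughout. With a free surface and no interface, $Q=0$ forces $\nabla_ac_b=0$, whatever the density at the surface. The stress is then isotropic.

\subsection{Dipole instability}
\label{sec:dipole}

Consider a spherical star with a regular, nonzero radial director $c(r)$ in the core $r<r_{\rm crit}$. The director equation and its junction condition are \cite{CP2}
\begin{equation}
(r^2\kappa c')'=2\kappa c,\qquad \bigl(\kappa c'+\sigma\hat\mu c\bigr)_{r_{\rm crit}}=0,
\label{dir0}
\end{equation}
where a prime denotes $d/dr$. We shall show that \emph{every such star is unstable to dipole perturbations}.

The first equation gives $(r^2\kappa cc')'=\kappa(r^2c'^2+2c^2)$, so $cc'>0$ for $r>0$. The second then gives $\sigma\hat\mu=-\kappa c'/c<0$, a sign that was observed numerically in Ref.~\cite{CP2}. Now take $\xi^a=0$ and $\Delta c^a=u^a$, a constant vector. This perturbation costs no gradient energy, so
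\begin{equation}
H=4\pi r_{\rm crit}^2\,\sigma\hat\mu\,u^2<0,\qquad \|z\|^2=M_{\rm core}\,u^2 ,
\end{equation}
where $M_{\rm core}$ is the mass of the core. The three choices of $u^a$ form an $\ell=1$ multiplet, and Eq.~(\ref{negative}) holds with
\begin{equation}
\gamma^2=\frac{4\pi r^2\kappa\,c'}{M_{\rm core}\,c}\bigg|_{r_{\rm crit}} .
\end{equation}

The director equation can also be written $[r^4\kappa(c/r)']'=-r^3\kappa'(c/r)$. If $\kappa$ decreases outward, as in the models of Ref.~\cite{CP2}, then $|c|/r$ increases, and $rc'/c\geq1$. We arrive at
\begin{equation}
\gamma^2\geq\frac{4\pi r_{\rm crit}\,\kappa(\rho_{\rm crit})}{M_{\rm core}},
\label{rate}
\end{equation}
where $\rho_{\rm crit}$ is the density at the transition. The bound does not contain the amplitude $\beta:=c'(0)$, so a weak anisotropy does not slow the instability.

As an illustration we take the example of Sec.~VIII\,E of Ref.~\cite{CP2}, with $n=1$, $\beta=0.2$, and central density $2\rho_{\rm crit}$. The constants quoted there give $r_{\rm crit}\simeq1.824\,r_1$ and $R\simeq3.111\,r_1$, where $r_1^2=\kappa(\rho_{\rm crit})/(2\pi G\rho_{\rm crit}^2)$. They also give $M_{\rm core}\simeq8.39$ and $M\simeq17.7$ in units of $\frac{4\pi}{3}\rho_{\rm crit}r_1^3$. The right-hand side of Eq.~(\ref{rate}) is then about $1.7\,GM/R^3$, and the growth time is shorter than the star's dynamical time.

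\subsection{Radial instability}
\label{sec:radial}

Let $\xi^a$ be supported inside the core. In the variation that defines $F$, the term in $\delta c^a$ drops out by the director equation, which leaves
\begin{equation}
F[\xi]=\frac12\int\kappa_\rho\Xi\,\delta\rho\,dV=\frac12\int\rho\,\xi^a\nabla_a(\kappa_\rho\Xi)\,dV .
\end{equation}
Unless $\kappa_\rho\Xi$ is uniform, there is a radial $\xi^a$ with $F\neq0$. The perturbation in Eq.~(\ref{linear}) is then radial as well.

The polytropes of Ref.~\cite{CP2} have
\begin{equation}
\kappa=\varepsilon=nk\rho^{1+1/n},
\label{poly}
\end{equation}
with $k$ a constant. We shall show that \emph{they are radially unstable for every $n>0$, every $\beta\neq0$, and every central density $\rho_c>\rho_{\rm crit}$}.

Suppose that $\kappa_\rho\Xi$ is uniform. The equilibrium condition $\varepsilon_\rho+\frac12\kappa_\rho\Xi-U=\text{constant}$ then reduces to that of an isotropic polytrope. In terms of the usual Lane--Emden radius $\zeta\propto r$, we have
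\begin{equation}
\vartheta:=(\rho/\rho_c)^{1/n}=1-\tfrac16\zeta^2+\tfrac{n}{120}\zeta^4+\cdots .
\end{equation}
Equation (\ref{dir0}) with $\kappa\propto\vartheta^{n+1}$ gives $c=\beta r[1+\frac{n+1}{30}\zeta^2+\cdots]$. Since $\Xi=c'^2+2c^2/r^2$, it follows that
\begin{equation}
\kappa_\rho\Xi\propto\vartheta\,\Xi=3\beta^2\Bigl[1+\tfrac{2n-1}{18}\zeta^2+\cdots\Bigr].
\end{equation}
This contradicts the supposition unless $n=\frac12$. In that case the next order is
\begin{equation}
c=\beta r\Bigl[1+\tfrac1{20}\zeta^2+\tfrac1{210}\zeta^4+\cdots\Bigr],\qquad
\vartheta\,\Xi=3\beta^2\Bigl[1+\tfrac7{900}\zeta^4+\cdots\Bigr],
\end{equation}
and we again have a contradiction. Radial instability is therefore present on both sides of any maximum of the mass.

\subsection{End of the sequence}
\label{sec:end}

For a radial perturbation, the terms in the integrand of $H$ that contain two derivatives are
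\begin{equation}
\rho^2W_{\rho\rho}\,\xi'^2-2\rho\kappa_\rho c'\,\xi'(\Delta c'-c'\xi')+\kappa(\Delta c'-c'\xi')^2 .
\end{equation}
The determinant of this form in $(\xi',\Delta c')$, divided by $\rho^2$, is the product of the squared speeds of the two radial waves. For a polytrope it equals
\begin{equation}
\kappa W_{\rho\rho}-\kappa_\rho^2c'^2=\varepsilon\,\varepsilon_{\rho\rho}\Bigl[1+\frac{c^2}{r^2}-\bigl(n+\tfrac12\bigr)c'^2\Bigr].
\end{equation}
The bracket is the factor whose change of sign terminates the sequences of Ref.~\cite{CP2}. A sequence thus ends where the equations of motion cease to be hyperbolic.

\section{Spontaneous splay}
\label{sec:splay}

In this section we modify the energy so that Eq.~(\ref{linear}) no longer applies. We obtain the fluid equations in Sec.~\ref{sec:equations} and the second variation in Sec.~\ref{sec:second}. From here on the fluid has a single phase and no interface.

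\subsection{Fluid equations}
\label{sec:equations}

The microscopic model behind the theory is a molecule with two atoms of masses $m_1$ and $m_2$ \cite{Ericksen,CP2}. When the atoms differ, $\bm c\to-\bm c$ is not a symmetry. The energy may then contain $\nabla_ac^a$, the only scalar linear in $\nabla_ac_b$. We replace Eq.~(\ref{W0}) with
\begin{equation}
W=\varepsilon+\tfrac12\kappa\,e_{ab}e^{ab},\qquad e_{ab}:=\nabla_ac_b-s(\rho)\,g_{ab},
\label{W}
\end{equation}
where the dimensionless function $s(\rho)$ is the preferred splay. The original theory has $s=0$.

Under a perturbation, $\rho$ changes by $-\rho\nabla_a\xi^a$, the volume element by $\nabla_a\xi^a\,dV$, and $\nabla_bc_c$ by $\nabla_b\Delta c_c-\nabla_b\xi^a\nabla_ac_c$. The internal energy therefore changes by $\int(\kappa e_{ab}\nabla^a\Delta c^b-S_{ab}\nabla^b\xi^a)\,dV$, with the stress tensor
\begin{equation}
S_{ab}=(\rho W_\rho-W)g_{ab}+\kappa\,e_{bc}\nabla_ac^c .
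\end{equation}
In terms of the velocities $v^a=\dot X^a$ and $w^a=\dot C^a$, the equations of motion are
\begin{equation}
\rho\frac{Dv_a}{dt}+\nabla^bS_{ab}=\rho\nabla_aU,\qquad \rho\frac{Dw_b}{dt}=\nabla^a(\kappa e_{ab}).
\end{equation}
The conditions at a free surface are satisfied when $S_{ab}$ and $\kappa e_{ab}$ vanish there.

Because $\nabla^bS_{ab}=\rho\nabla_aW_\rho+\nabla_ac^c\,\nabla^b(\kappa e_{bc})$, a static configuration obeys
\begin{equation}
\nabla^a(\kappa e_{ab})=0,\qquad W_\rho-U=\text{constant}.
\label{static}
\end{equation}
In spherical symmetry $e_{ab}$ has the radial eigenvalue $e_\parallel=c'-s$ and the transverse eigenvalue $e_\perp=c/r-s$. The director equation and the difference between the principal pressures are
\begin{equation}
(r^2\kappa e_\parallel)'=2r\kappa e_\perp,\qquad p_\parallel-p_\perp=\kappa\bigl(e_\parallel c'-e_\perp c/r\bigr).
\label{sph}
\end{equation}
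The equation for $c$ is now inhomogeneous. The constant $c'(0)$, which only set the amplitude in Eq.~(\ref{dir0}), can be chosen to cancel the solution that diverges at the surface.

\subsection{Second variation}
\label{sec:second}

For the stars constructed below, the second variation depends on $z$ only through the Eulerian changes of Eq.~(\ref{euler}):
\begin{equation}
H=\int\Bigl[W_{\rho\rho}\,\delta\rho^2+2\,\delta\rho\,\Gamma_{ab}\nabla^a\delta c^b+\kappa|\nabla\delta c|^2\Bigr]dV-G\iint\frac{\delta\rho(\bm x)\,\delta\rho(\bar{\bm x})}{|\bm x-\bar{\bm x}|}\,dV\,d\bar V ,
\label{H}
\end{equation}
where
\begin{equation}
\Gamma_{ab}:=\kappa_\rho e_{ab}-\kappa s_\rho g_{ab},\qquad
W_{\rho\rho}=\varepsilon_{\rho\rho}+\tfrac12\kappa_{\rho\rho}e_{ab}e^{ab}-(2\kappa_\rho s_\rho+\kappa s_{\rho\rho})e^a{}_a+3\kappa s_\rho^2 .
\label{coeff}
\end{equation}
We derive this in Appendix~\ref{app:surface}, and check there that the moving surface contributes no additional term.

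\section{Single-phase stellar models}
\label{sec:stars}

We state the main result in Sec.~\ref{sec:main}. We construct the stars in Sec.~\ref{sec:existence}, compute their anisotropy in Sec.~\ref{sec:anisotropy}, and prove their stability in Sec.~\ref{sec:stability}. The exact solution is given in Sec.~\ref{sec:exact}.

\subsection{Polytrope}
\label{sec:main}

We keep the equations of state of Eq.~(\ref{poly}), with thermodynamic pressure $p=\varepsilon/n$. We take $s$ to be smooth for $\rho>0$, and assume that there are constants $s_*$ and $\alpha$ such that
\begin{equation}
\Bigl|\Bigl(\rho\frac{d}{d\rho}\Bigr)^j(s-s_*)\Bigr|\leq\alpha\qquad(j=0,1,2,3)
\label{hyp}
\end{equation}
for all $\rho>0$. We also assume that these four functions have limits as $\rho\to0$. There is no restriction on $s_*$. An example is $s=s_*+\alpha\rho/(\rho+\rho_1)$, for any density $\rho_1>0$.

We shall establish the following. \emph{For each $0<n<3$ there is an $\alpha_0(n)>0$ such that, whenever $\alpha<\alpha_0$, the theory has a static, spherical star of every central density $\rho_c>0$, with these properties.}
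\begin{enumerate}
\item[(i)] \emph{The star is smooth in its interior. The fields $\rho$, $c_a$, and $\nabla_ac_b$ are continuous up to the surface $r=R$, where the density and stress vanish. Its mass and radius are those of the isotropic polytrope with the same $\rho_c$, up to factors $1+O(\alpha^2)$.}
\item[(ii)] \emph{At the surface,}
\begin{equation}
\frac{p_\parallel-p_\perp}{p}\to n\langle s\rangle\bigl[s(0)-\langle s\rangle\bigr],
\label{aniso}
\end{equation}
\emph{where $\langle s\rangle$ is an average of $s$ over the star with a positive weight. The limit is nonzero when $s(\rho)$ is strictly monotonic and of one sign.}
\item[(iii)] \emph{$H[z]\geq0$ for every perturbation. When $\int\rho\,\xi^a\,dV=0$, so that the center of mass is fixed,}
\begin{equation}
H[z]\geq\lambda_n\int\bigl(\varepsilon_{\rho\rho}\,\delta\rho^2+\kappa|\nabla\delta c|^2\bigr)dV ,
\label{coercive}
\end{equation}
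\emph{with a constant $\lambda_n>0$ that depends on $n$ only.}
\end{enumerate}
The constants implied below by $O(\alpha)$ and $O(\alpha^2)$ also depend on $n$ only.

\subsection{Existence}
\label{sec:existence}

We write $x:=r/R$ and $\rho=\rho_c\vartheta^n$, measure $c$ in units of $R$, and let a prime now denote $d/dx$. We set $s_j:=(\vartheta\,d/d\vartheta)^js$ for $j\geq1$. Equations (\ref{static}) and Poisson's equation become
\begin{align}
(x^2\vartheta^{n+1}e_\parallel)'&=2x\,\vartheta^{n+1}e_\perp,\label{dir}\\
\vartheta\,\Phi&=\Lambda\,\mathcal G(\vartheta^n),\label{bern}
\end{align}
where
\begin{equation}
\Phi:=1+\tfrac12e_\parallel^2+e_\perp^2-\frac{s_1(e_\parallel+2e_\perp)}{n+1},\qquad
\mathcal Gf(x):=\int_x^1\frac{dt}{t^2}\int_0^t\bar t^{\,2}f(\bar t\,)\,d\bar t,\qquad
\Lambda:=\frac{4\pi G\rho_c^{1-1/n}R^2}{(n+1)k}.
\end{equation}
The condition $\vartheta(0)=1$ will determine $\Lambda$, and hence $R$. Let $(\vartheta_0,\Lambda_0)$ be the Lane--Emden solution, for which $\Phi=1$. It has $\vartheta_0'<0$ on $(0,1]$ and a simple zero at $x=1$.

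We work in the Banach algebra $\mathcal X$ of continuous functions on $[0,1]$ with finite norm
\begin{equation}
\|f\|_{\mathcal X}:=\sup|f|+\sup_{x>0}\frac{|f(x)-f(0)|}{x}.
\end{equation}
We seek $\vartheta=\vartheta_0y$, with $y(0)=1$ and $\|y-1\|_{\mathcal X}\leq\delta_n$. The radius $\delta_n\leq\frac12$ will depend on $n$ only.

\subsubsection{Splay}

Evaluated at $\vartheta=\vartheta_0y$, the functions $s-s_*$, $s_1$, and $s_2$ have norms $O(\alpha)$. Indeed, by Eq.~(\ref{hyp}) each is $O(\alpha)$ in magnitude, and each differs from its central value by $O(\alpha|\ln\vartheta|)$, which is $O(\alpha x)$ for $x\leq\frac12$. Since $\partial s/\partial y=s_1/y$ and $\partial s_1/\partial y=s_2/y$, the maps $y\mapsto s$ and $y\mapsto s_1$ are Lipschitz in $\mathcal X$ with constant $O(\alpha)$. These bounds are uniform in $\rho_c$, because Eq.~(\ref{hyp}) is invariant under a rescaling of the density.

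\subsubsection{Director}

Let $\mathcal Y$ be the space of pairs $J=(J_\parallel,J_\perp)$ of functions in $\mathcal X$ with $J_\parallel(0)=J_\perp(0)$. A scalar such as $s$ will stand for the pair $(s,s)$. In Appendix~\ref{app:director} we show that
\begin{equation}
\bigl[x^2K(c'-J_\parallel)\bigr]'=2xK(c/x-J_\perp),\qquad K=\vartheta_0^{n+1},
\label{model}
\end{equation}
has a unique bounded solution. We also show that $\mathcal PJ:=(c',c/x)$ defines a bounded operator on $\mathcal Y$, that $\mathcal P1=1$, and that $c'-J_\parallel=O(1-x)$.

Put $e=(e_\parallel,e_\perp)$ and $J=s+(1-y^{n+1})e$. If $\mathcal PJ=e+s$, then $\mathcal PJ-J=y^{n+1}e$, and Eq.~(\ref{model}) turns into Eq.~(\ref{dir}). It is therefore enough to solve
\begin{equation}
e-\mathcal P\bigl[(1-y^{n+1})e\bigr]=(\mathcal P-1)(s-s_*).
\end{equation}
We fix $\delta_n$ so small that the operator $e\mapsto\mathcal P[(1-y^{n+1})e]$ has norm at most $\frac12$. A Neumann series then gives a solution $e[y]$ whose norm and Lipschitz constant are $O(\alpha)$, and which has $e_\parallel=O(1-x)$. It follows that the norm and Lipschitz constant of $y(1-\Phi[y])$ are $O(\alpha^2)$.

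\subsubsection{Density}

Define $Tf:=\vartheta_0^{-1}\mathcal G(\vartheta_0^nf)$, so that $\Lambda_0T1=1$. The functions $\mathcal G(\vartheta_0^nf)$ and $\vartheta_0$ have bounded second derivatives, are stationary at $x=0$, and vanish at $x=1$. Hence $|(Tf)'|\leq\text{const}\cdot x\sup|f|$, and $T$ is compact on $\mathcal X$ by the Arzel\`a--Ascoli theorem. Equation (\ref{bern}) reads
\begin{equation}
\mathcal F(y,\Lambda):=y-\Lambda T(y^n)=y\bigl(1-\Phi[y]\bigr).
\label{fixed}
\end{equation}

The derivative of $\mathcal F$ at $(1,\Lambda_0)$ sends $(\delta y,\delta\Lambda)$, with $\delta y(0)=0$, to
\begin{equation}
\delta y-\delta\Lambda/\Lambda_0-n\Lambda_0T\delta y .
\end{equation}
The first two terms define an isomorphism onto $\mathcal X$, and the third is compact. The derivative is thus invertible if its kernel is trivial. For an element of the kernel, $f:=\vartheta_0\delta y$ satisfies
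\begin{equation}
-f''-\frac2xf'=n\Lambda_0\vartheta_0^{n-1}f+\delta\Lambda\,\vartheta_0^n,\qquad f(0)=f'(0)=0,\qquad f(1)=0 .
\end{equation}
The initial conditions select $f=(\delta\Lambda/2\Lambda_0)\,x\vartheta_0'$. Because $\vartheta_0'(1)\neq0$, the condition at $x=1$ forces $\delta\Lambda=0$ and $f=0$.

So $\mathcal F$ has a Lipschitz local inverse. For small $\alpha$ the map $(y,\Lambda)\mapsto\mathcal F^{-1}(y-y\Phi[y])$ is a contraction of a small ball about $(1,\Lambda_0)$ into itself. Its fixed point solves Eq.~(\ref{fixed}), and
\begin{equation}
y=1+O(\alpha^2),\qquad\Lambda=\Lambda_0+O(\alpha^2),\qquad e=O(\alpha).
\label{size}
\end{equation}
Inserting this in Eq.~(\ref{coeff}), we obtain the pointwise estimates
\begin{equation}
W_{\rho\rho}=\varepsilon_{\rho\rho}\bigl[1+O(\alpha^2)\bigr],\qquad |\Gamma|^2/\kappa=O(\alpha^2)\,\varepsilon_{\rho\rho}.
\label{small}
\end{equation}

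\subsubsection{Regularity}

Since $c'$ and $c/x$ are continuous and agree at $x=0$, the vector $c_a$ is continuously differentiable on the closed ball. The stress is $O(\kappa)$ and vanishes at the surface.

In the interior $W_{\rho\rho}>0$, so the second of Eqs.~(\ref{static}) determines $\rho$ locally as a smooth function of $U$ and $\nabla_ac_b$. The first is then a system in divergence form for $c_a$. Its coefficient matrix $\kappa\,\mathbb{I}-\Gamma\otimes\Gamma/W_{\rho\rho}$ is positive definite by Eq.~(\ref{small}). A $C^1$ weak solution of such a system has one more derivative than $U$ in the H\"older scale \cite{Giaquinta}. Alternating this fact with Poisson's equation shows that all fields are smooth.

We also need bounds near the surface. For $x\geq\frac12$, Eq.~(\ref{dir}) and the identity $(c/x)'=(e_\parallel-e_\perp)/x$ give
\begin{equation}
e_\parallel'=\frac2x(e_\perp-e_\parallel)-(n+1)e_\parallel\frac{\vartheta'}{\vartheta},\qquad
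e_\perp'=\frac1x(e_\parallel-e_\perp)-s_1\frac{\vartheta'}{\vartheta}.
\end{equation}
Hence $\Phi'=O(\alpha^2)(1+|\vartheta'|/\vartheta)$. The right-hand side of Eq.~(\ref{bern}) has a bounded derivative, so differentiating that equation yields
\begin{equation}
\vartheta'=O(1),\qquad c''=O\bigl[(1-x)^{-1}\bigr].
\label{edge}
\end{equation}
We have established (i).

\subsection{Anisotropy}
\label{sec:anisotropy}

Now let $K=\vartheta^{n+1}$, and let $\varphi_1$ be the solution of $(x^2K\varphi')'=2K\varphi$ that is regular at the center. By Appendix~\ref{app:director}, $\varphi_1$ and $\varphi_1'$ are positive, and $\varphi_1=O[(1-x)^{-n}]$. Equation (\ref{dir}) implies
\begin{equation}
\bigl[x^2K(c\,\varphi_1'-e_\parallel\varphi_1)\bigr]'=s\,K(x^2\varphi_1)' .
\end{equation}
The same identity holds with $c=x$, $s=1$, and $e_\parallel=0$. We integrate both versions over $[0,1]$, note that $Ke_\parallel\varphi_1\to0$ at the surface, and take the ratio. The result is
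\begin{equation}
c(1)=\langle s\rangle:=\frac{\int_0^1s\,K(x^2\varphi_1)'\,dx}{\int_0^1K(x^2\varphi_1)'\,dx}.
\end{equation}
At the surface we therefore have $e_\parallel=0$ and $e_\perp=\langle s\rangle-s(0)$. Substitution in Eq.~(\ref{sph}), with $\kappa=np$, gives Eq.~(\ref{aniso}) and establishes (ii).

Adding a constant to $s$ adds the same constant to $c/r$ and $\langle s\rangle$, and leaves $\rho$ and $e_{ab}$ unchanged. The density profile is thus close to the isotropic one, but the fractional anisotropy in Eq.~(\ref{aniso}) need not be small.

\subsection{Stability}
\label{sec:stability}

A uniform translation does not change $E$, so adding a constant vector to $\xi^a$ does not change $H$. We may therefore impose $\int\rho\,\xi^a\,dV=0$. Then $f:=\delta\rho/\rho_c$ satisfies
\begin{equation}
\int f\,d^3x=0,\qquad\int x^af\,d^3x=0,
\label{constraints}
\end{equation}
where the integrals are over the unit ball. We introduce
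\begin{equation}
A[f]:=\int\frac{f^2}{n\vartheta_0^{n-1}}\,d^3x,\qquad
B[f]:=\frac{\Lambda_0}{4\pi}\iint\frac{f(\bm x)f(\bar{\bm x})}{|\bm x-\bar{\bm x}|}\,d^3x\,d^3\bar x .
\end{equation}
In Appendix~\ref{app:gravity} we show that for $0<n<3$ there is a $\nu_n<1$ such that
\begin{equation}
B[f]\leq\nu_nA[f]
\label{gap}
\end{equation}
whenever Eq.~(\ref{constraints}) holds.

We bound the cross term in Eq.~(\ref{H}) by
\begin{equation}
2\,\delta\rho\,\Gamma_{ab}\nabla^a\delta c^b\geq-\tfrac12\kappa|\nabla\delta c|^2-2\,\delta\rho^2|\Gamma|^2/\kappa .
\end{equation}
With Eqs.~(\ref{size}) and (\ref{small}), and with $p_c:=p(\rho_c)$, this gives
\begin{equation}
H\geq(n+1)p_cR^3\Bigl\{\bigl[1-O(\alpha^2)\bigr]A-\bigl[1+O(\alpha^2)\bigr]B\Bigr\}+\frac12\int\kappa|\nabla\delta c|^2\,dV .
\end{equation}
By Eq.~(\ref{gap}), the expression in braces is at least $\frac12(1-\nu_n)A$ when $\alpha$ is small. Since $(n+1)p_cR^3A=[1+O(\alpha^2)]\int\varepsilon_{\rho\rho}\delta\rho^2\,dV$, Eq.~(\ref{coercive}) follows. We have established (iii).

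The form $H+\|z\|^2$ is equivalent to the squared graph norm of the differential operator $z\mapsto(\delta\rho,\nabla\delta c)$, with the weights of Eq.~(\ref{coercive}). Hence $H$ is closable and defines a nonnegative self-adjoint operator, and the linearized motion exists for all finite-energy data. In the center-of-mass frame, energy conservation keeps the velocities, $\delta\rho$, and $\nabla\delta c$ bounded in these norms for all time. The only neutral perturbations are translations, uniform shifts of the director, and rearrangements with $\delta\rho=\delta c^a=0$. Rearrangements of this kind also occur in an isotropic barotropic star.

\subsection{Exact solution}
\label{sec:exact}

A star can be obtained in closed form if $\varepsilon$ is allowed to be a polynomial. In this subsection $\vartheta:=\rho/\rho_c$. We choose constants $\rho_c$, $R$, $s_*$, $\kappa_0>0$, and $b\neq0$, and set $P:=4\pi G\rho_c^2R^2$ and $\eta:=\kappa_0b^2/P$. The equations of state are
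\begin{equation}
\kappa=\kappa_0\vartheta^2,\qquad s=s_*-\tfrac{11}{2}b\,\vartheta,\qquad
\varepsilon=P\Bigl[\tfrac1{30}\vartheta^2+\tfrac1{60}\vartheta^3-\eta\bigl(9\vartheta^2-27\vartheta^3+\tfrac{165}{8}\vartheta^4\bigr)\Bigr].
\end{equation}
We shall show that
\begin{equation}
\vartheta=1-x^2,\qquad c=r\bigl(s_*-\tfrac92b+\tfrac32bx^2\bigr)
\end{equation}
\emph{is an equilibrium, and that it is stable for $\eta<1/4320$}.

These fields give $e_\parallel=b\vartheta$ and $e_\perp=b(4\vartheta-3)$, which satisfy Eq.~(\ref{sph}). They also give
\begin{equation}
\rho_cW_\rho=P\bigl(\tfrac1{15}\vartheta+\tfrac1{20}\vartheta^2\bigr).
\end{equation}
The Laplacian of $\frac1{15}\vartheta+\frac1{20}\vartheta^2$ with respect to $\bm x$ is $-\vartheta$, so $W_\rho=U-U(R)$. The configuration is an equilibrium, with
\begin{equation}
p_\parallel-p_\perp=3\kappa_0b\,\vartheta^2(1-\vartheta)\bigl(s_*-3b-\tfrac12b\vartheta\bigr).
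\end{equation}

We complete the square in $\nabla\delta c$ in Eq.~(\ref{H}), and find
\begin{equation}
\frac{H}{PR^3}\geq\int D f^2\,d^3x-\frac1{4\pi}\iint\frac{f(\bm x)f(\bar{\bm x})}{|\bm x-\bar{\bm x}|}\,d^3x\,d^3\bar x,
\label{exactH}
\end{equation}
where
\begin{equation}
D:=\frac{\rho_c^2}{P}\Bigl(W_{\rho\rho}-\frac{|\Gamma|^2}{\kappa}\Bigr)=\tfrac1{15}+\tfrac1{10}\vartheta-\eta\bigl(72-306\vartheta+\tfrac{693}{2}\vartheta^2\bigr).
\end{equation}
This function is concave in $\vartheta$, and its values at $\vartheta=0$ and $\vartheta=1$ exceed $\frac1{20}$ when $\eta<1/4320$.

It remains to bound the last term in Eq.~(\ref{exactH}), which equals $\int|\nabla\psi|^2d^3x$ over all space, with $-\nabla^2\psi=f$. Let $q_1=4.493\ldots$ be the first positive zero of the spherical Bessel function $j_1$. Under Eq.~(\ref{constraints}) the $\ell=0$ and $\ell=1$ parts of $\psi$ vanish outside the ball. For $\ell=0$ we may use the lowest nonzero Neumann eigenvalue of the ball, and for $\ell=1$ the lowest Dirichlet eigenvalue; both equal $q_1^2$. For $\ell\geq2$ the eigenfunctions are $j_\ell(qx)$, and matching to the exterior requires $j_{\ell-1}(q)=0$, so that $q\geq q_1$. In every case the term is at most $q_1^{-2}\int f^2d^3x$. Since $q_1^2>20$, we conclude that $H\geq0$.

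\appendix

\section{Director equation}
\label{app:director}

In this Appendix we solve Eq.~(\ref{model}). The weight $K$ may be any smooth, positive, spherically symmetric function on the open unit ball that is comparable to $d^{n+1}$ at the surface, where $d:=1-x$.

The homogeneous equation $(x^2K\varphi')'=2K\varphi$ has a regular singular point at $x=0$, with exponents $1$ and $-2$. The regular solution has $\varphi_1=x+O(x^3)$ and $\varphi_1'=1+O(x^2)$, and the equation shows that $\varphi_1$ and $\varphi_1'$ remain positive. A second solution follows by iteration from the Volterra equation
\begin{equation}
\varphi_2(x)=\varphi_2(1)+\int_x^1\frac{dt}{t^2K}\int_t^12K\varphi_2\,d\bar t ,\qquad\varphi_2(1)>0 .
\end{equation}
It is positive and decreasing, with $\varphi_2'=O(d)$ at the surface. The Wronskian is therefore positive, and we normalize it by $x^2K(\varphi_1'\varphi_2-\varphi_1\varphi_2')=1$. Reduction of order shows that $\varphi_2$ is comparable to $x^{-2}$ at the center, with $\varphi_2'=O(x^{-3})$. It also shows that $\varphi_1$ is comparable to $d^{-n}$ at the surface, with $\varphi_1'=O(d^{-n-1})$. No nonzero homogeneous solution is bounded at both ends, which proves uniqueness.

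For $J=1$ the solution is $c=x$, so $\mathcal P1=1$. By linearity we may assume that $J(0)=0$, in which case $|J|\leq x\|J\|_{\mathcal Y}$. We set
\begin{equation}
I_1:=\int_0^xK\bigl(t^2\varphi_1'J_\parallel+2t\varphi_1J_\perp\bigr)dt,\qquad
I_2:=\int_x^1K\bigl(t^2\varphi_2'J_\parallel+2t\varphi_2J_\perp\bigr)dt,
\end{equation}
and $c:=\varphi_2I_1+\varphi_1I_2$. The Wronskian relation gives
\begin{equation}
c'-J_\parallel=\varphi_2'I_1+\varphi_1'I_2,
\end{equation}
and one more differentiation verifies Eq.~(\ref{model}).

At the center $I_1=O(x^4)$ and $I_2=I_2(0)+O(x)$, so $c'$ and $c/x$ both equal $I_2(0)+O(x)$. At the surface $I_1$ converges and $I_2=O(d^{n+2})$, so $c$ has a limit and $c'-J_\parallel=O(d)$. All these bounds are proportional to $\|J\|_{\mathcal Y}$. Hence $\mathcal P$ is bounded on $\mathcal Y$.

\section{Second variation with a free surface}
\label{app:surface}

In this Appendix we derive Eq.~(\ref{H}). The argument covers the polytropes and the exact solution, whose surface behavior is that of $n=1$.

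Suppose first that $z$ vanishes near the surface. The Eulerian fields then depend smoothly on $\epsilon$ and change only on a compact subset of the interior. The chain rule gives the right-hand side of Eq.~(\ref{H}), plus
\begin{equation}
\int\bigl[(W_\rho-U)\,\partial_\epsilon^2\rho+\kappa e_{ab}\nabla^a\partial_\epsilon^2c^b\bigr]dV .
\end{equation}
This integral vanishes by Eq.~(\ref{static}) and mass conservation.

For a general $z$ we introduce the nonnegative quadratic forms
\begin{equation}
\mathcal N_1[z]:=\int\bigl(d^{n+1}|\nabla z|^2+d^{n-1}|z|^2\bigr)dV,\qquad
\mathcal N_2[z]:=\iint\frac{|\xi(\bm x)-\xi(\bar{\bm x})|^2}{|\bm x-\bar{\bm x}|^3}\,dm\,d\bar m .
\end{equation}
The gradient $\nabla_ac_b$ is bounded, and $W$ and its first two derivatives with respect to $\ln\rho$ and $\nabla_ac_b$ are $O(d^{n+1})$. Direct differentiation of Eq.~(\ref{E}) therefore bounds $|H|$ by a multiple of $\mathcal N_1+\mathcal N_2$. On the other hand, Eq.~(\ref{edge}) gives $|\nabla\rho|=O(d^{n-1})$ and $|\nabla\nabla c|=O(d^{-1})$. The local terms on the right of Eq.~(\ref{H}) are then bounded by a multiple of $\mathcal N_1$. So is the gravitational term, because $B$ is bounded relative to $A$ (Appendix~\ref{app:gravity}).

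Let $\chi$ be a cutoff equal to $0$ for $d<d_0$ and to $1$ for $d>2d_0$, with $|\nabla\chi|=O(1/d_0)$. Then
\begin{equation}
\mathcal N_1[(1-\chi)z]=O(d_0^n),\qquad\mathcal N_2[(1-\chi)z]=O\bigl(d_0^{n+1}|\ln d_0|\bigr).
\end{equation}
For the second estimate, note that the difference in the numerator is $O[\min(1,|\bm x-\bar{\bm x}|/d_0)]$, and that it vanishes unless one of the points lies in a layer of mass $O(d_0^{n+1})$. Equation (\ref{H}) holds for $\chi z$, and both sides converge as $d_0\to0$. It therefore holds for $z$.

\section{Gravitational inequality}
\label{app:gravity}

In this Appendix we prove Eq.~(\ref{gap}). We write $\varrho:=n\vartheta_0^{n-1}$, which is integrable for $n>0$, and expand $f$ in spherical harmonics. A radial coefficient $f(x)$ of multipole order $\ell$ contributes
\begin{equation}
A_\ell=\int_0^1\frac{f^2}{\varrho}\,x^2dx,\qquad
B_\ell=\iint G_\ell(x,\bar x)f(x)f(\bar x)\,x^2\bar x^2\,dx\,d\bar x,\qquad
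G_\ell:=\frac{\Lambda_0}{2\ell+1}\frac{x_<^\ell}{x_>^{\ell+1}} .
\end{equation}
The integral $\iint G_\ell^2\,\varrho(x)\varrho(\bar x)\,x^2\bar x^2\,dx\,d\bar x$ is finite, so $B_\ell$ is compact relative to $A_\ell$. The supremum of $B_\ell/A_\ell$ on a closed subspace is then attained. For $\ell=0$ and $\ell=1$ it thus suffices to show that $B_\ell<A_\ell$ for each nonzero $f$ that obeys Eq.~(\ref{constraints}).

\subsection{Nonradial perturbations}

A translation of the isotropic star produces the positive function $f_1:=-\varrho\,\vartheta_0'$. Differentiating the integral form of the Lane--Emden equation gives $\int G_1(x,\bar x)f_1(\bar x)\,\bar x^2d\bar x=f_1/\varrho$, and consequently
\begin{equation}
A_1-B_1=\frac12\iint G_1(x,\bar x)f_1(x)f_1(\bar x)\biggl[\frac{f(x)}{f_1(x)}-\frac{f(\bar x)}{f_1(\bar x)}\biggr]^2x^2\bar x^2\,dx\,d\bar x\geq0 .
\end{equation}
Equality requires $f\propto f_1$, which has a nonzero dipole moment and is excluded. For $\ell\geq2$ we have $G_\ell\leq\frac35G_1$, so that $B_\ell[f]\leq\frac35B_1[|f|]\leq\frac35A_\ell[f]$.

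\subsection{Radial perturbations}

Let $m(x):=\int_0^xt^2f\,dt$, which vanishes at both ends. Then $A_0=\int m'^2/(x^2\varrho)\,dx$ and $B_0=\Lambda_0\int m^2/x^2\,dx$. We compare $m$ with $m_1:=x^3\vartheta_0^n$, which describes a homologous contraction. The Lane--Emden equation gives
\begin{equation}
\Psi:=\frac{m_1'}{x^2\varrho}=\frac3n\vartheta_0+x\vartheta_0',\qquad
-\Psi'-\Lambda_0\frac{m_1}{x^2}=\Bigl(\frac3n-1\Bigr)|\vartheta_0'| .
\end{equation}
We insert $m'^2=m_1^2[(m/m_1)']^2+m_1'(m^2/m_1)'$ in $A_0$ and integrate by parts. The boundary terms $\Psi m^2/m_1$ vanish, because the Schwarz inequality gives $m^2=o(x^3)$ at the center and $m^2=o(d^n)$ at the surface. We arrive at
\begin{equation}
A_0-B_0=\int_0^1\biggl\{\frac{m_1^2}{x^2\varrho}\Bigl[\Bigl(\frac m{m_1}\Bigr)'\Bigr]^2+\Bigl(\frac3n-1\Bigr)|\vartheta_0'|\,\frac{m^2}{m_1}\biggr\}dx ,
\end{equation}
which is positive for $n<3$. Equation (\ref{gap}) follows, with $\nu_n$ the largest of $\frac35$ and the two suprema for $\ell=0$ and $\ell=1$.

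\end{document}
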